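# A proof of Lusztig's conjecture on the exotic Fourier transform

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $W$ be a finite Coxeter group and $\mathbf c$ a two-sided cell. From Soergel bimodules, Lusztig [L3, §10] built a semisimple monoidal category $\mathcal C_{\mathbf c}$ categorifying the asymptotic ring of $\mathbf c$. Elias and Williamson [EW2] proved that it is rigid, so its Drinfeld centre $\mathcal Z_{\mathbf c}$ is modular. For a Weyl group, $\mathcal Z_{\mathbf c}$ is the category of unipotent character sheaves attached to $\mathbf c$ [BFO, L3].

For non-crystallographic $W$ there is no reductive group. Lusztig, Broué and Malle nevertheless attached to $\mathbf c$ a family of formal "unipotent characters". It comes with degrees, Frobenius eigenvalues, an involution $\Delta$ inverting the eigenvalues, and a Fourier matrix $M$; see [L1, L2] and the survey in [M]. Lusztig conjectured that these are the modular data of $\mathcal Z_{\mathbf c}$ (see [RT, §1.1]).

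**Previous results.**

- Rogel and Thiel [RT] proved the conjecture for dihedral groups and for some cells of $H_3$ and $H_4$.
- Elias, Rogel and Tubbenhauer [ERT] announce computer calculations that leave four cells of $H_4$ open.
- The main open case is the big cell of $H_4$, where $M$ is Malle's $74\times74$ matrix. The rank of $\mathcal Z_{\mathbf c}$ was unknown there, and Malle's matrix was not known to come from any modular category [RT].
- Marberg [M] defined a heuristic Frobenius–Schur indicator on the formal unipotent characters. It predicts two quaternionic characters in type $H_4$.

**Theorem A.** Let $W$ be of type $H_3$ or $H_4$ and let $\mathbf c$ be any two-sided cell. Then $\mathcal Z_{\mathbf c}$ is a unitary modular category. Its simple objects are in bijection with the unipotent characters of $\mathbf c$, in such a way that the twists are the Frobenius eigenvalues and the normalized $S$-matrix is $\Delta M$.

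We always use the spherical structure with positive dimensions. The permutation $\Delta$ is a matter of convention, since Fourier matrices are normalized by $(T\Delta M)^3=1$. With [RT], Theorem A proves Lusztig's conjecture in all cases.

Soergel bimodules are defined over $\mathbb R$, so $\mathcal Z_{\mathbf c}$ has a real form. For a simple object $X$, put $\epsilon(X)=1$ if $X$ is defined over $\mathbb R$, put $\epsilon(X)=0$ if $X$ is not isomorphic to its complex conjugate, and put $\epsilon(X)=-1$ otherwise.

**Theorem B.** In types $H_3$ and $H_4$, $\epsilon$ is Marberg's indicator. In particular, exactly two simple objects are quaternionic.

For the big cell we isolate a few properties shared by $\mathcal Z_{\mathbf c}$ and Malle's datum, and show that they determine the modular data. Recovering the modular data of a centre by arithmetic is an idea of Gannon and Morrison [GM]. Apart from published tables, no computer calculation is used.

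Throughout, $\varphi=(1+\sqrt5)/2$, $\varphi'=-\varphi^{-1}$, $\omega=e^{2\pi i/3}$ and $\eta=e^{2\pi i/5}$.

## 2. Asymptotic categories

We use standard properties of cells [L4] and of the indecomposable Soergel bimodules $B_x$ [EW1]. Put $a=a(\mathbf c)$, and work modulo the $B_z$ with $z\not\geq_{LR}\mathbf c$.

For $x\in\mathbf c$ put $\tilde B_x=B_x(-a)$. Every indecomposable summand of a product of such objects is some $\tilde B_z(j)$ with $z\in\mathbf c$ and $j\le0$. The summands with $j=0$ form a canonical subobject, the *top part*.

The product in $\mathcal C=\mathcal C_{\mathbf c}$ is the top part of the tensor product. The associator identifies both bracketings with the top part of the triple product. Each left cell $\Gamma\subset\mathbf c$ gives a fusion category $\mathcal C_\Gamma$ with simple objects $\Gamma\cap\Gamma^{-1}$, unit $1_\Gamma$, and centre $\mathcal Z=\mathcal Z_{\mathbf c}$ (see [RT]).

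**Proposition 2.1.** For every finite $W$, each $\mathcal C_\Gamma$ is unitary, with real orthogonal associators.

*Proof.* Let $\rho$ be dominant regular. View elements of $V_{xy}^z=\operatorname{Hom}(\tilde B_z,\tilde B_x\tilde B_y)$ as maps $B_z\to B_xB_y$ of degree $-a$. Put $(f,g)=f^*\rho^ag\in\mathbb R$, where $\rho$ acts between the two factors and $*$ is the adjoint for the intersection forms.

The whole space is primitive. By the relative Hodge–Riemann relations [EW2, Theorem 3.3], the form is definite of sign $(-1)^{(\ell(x)+\ell(y)-\ell(z)-a)/2}$.

Define a form on $\operatorname{Hom}(\tilde B_w,\tilde B_x\tilde B_y\tilde B_z)$ by inserting $\rho^a$ in both gaps. Since all maps are bimodule maps, the decompositions
$$\bigoplus_uV_{xy}^u\otimes V_{uz}^w\quad\text{and}\quad\bigoplus_uV_{yz}^u\otimes V_{xu}^w$$
of this space are orthogonal, with the product form on each summand. The product of the two signs does not depend on $u$ or on the bracketing. So the associator is orthogonal for the positive definite forms. By the triangle axiom, the unit constraints have a common norm, which we scale to $1$. ∎

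Let $S$ be the unitary $S$-matrix of $\mathcal Z$, let $T=\operatorname{diag}(\theta_X)$ be the matrix of twists, and write $0$ for the unit object. As $\mathcal Z$ is a centre, $(ST)^3=S^2$.

Lusztig's homomorphism $\mathbb Z[W]\to K(\mathcal C)$ identifies the simple $K(\mathcal C)_{\mathbb C}$-modules with the representations $E$ of $W$ in the family of $\mathbf c$. The canonical trace is $\sum_E f_E^{-1}\operatorname{tr}_E$, where $f_E^{-1}$ is the lowest coefficient of the generic degree.

There is a unique simple $X_E\in\mathcal Z$ such that each simple $X$ acts on $E$ by $S_{X,X_E}/S_{0,X_E}$. Write $[X:x]$ for the multiplicity of $x$ in the object underlying $X$, and put $m_\Gamma(E)=\dim 1_\Gamma E$. This is the multiplicity of $E$ in the left cell representation.

By [O2, Theorem 2.13], $S_{0,X_E}=1/f_E$, and the object induced from $1_\Gamma$ is $\bigoplus m_\Gamma(E)X_E$, with distinct summands for distinct $E$. These summands have twist $1$. Moreover
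$$\sum_X[X:1_\Gamma][X:1_{\Gamma'}]=|\Gamma\cap\Gamma'^{-1}|=\sum_Em_\Gamma(E)m_{\Gamma'}(E).$$
Hence $E\mapsto X_E$ is injective, and we write $E$ for $X_E$. Applying the canonical trace to $X\cdot x^{-1}$ gives
$$[X:x]=\sum_ES_{XE}\operatorname{tr}(x^{-1},E).\tag{1}$$

The next proposition categorifies the action of $w_0$ on cells studied by Mathas and Lusztig. For conjugation by the half twist, compare [EH].

**Proposition 2.2.** Suppose $w_0=-1$. Let $J=\bigoplus\tilde B_{w_0d}$, where $d$ runs over the Duflo involutions of $w_0\mathbf c$. Then $J$ has a half-braiding whose component at $x$ is $i^{\ell(x)-a}$ times a real morphism.

*Proof.* Let $F$ be the minimal Rouquier complex of $w_0$ lying in nonpositive homological degrees. Conjugation by $F$ fixes the Rouquier complex of each simple reflection $s$. It therefore fixes $B_s$, which is the cone of a map, unique up to a scalar, between that complex and a shift of the unit. So conjugation by $F$ preserves Soergel bimodules.

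The monoidal functor to the derived category of graded bimodules is fully faithful on Soergel bimodules. It sends $F$ to a shift of the standard bimodule $R_{w_0}$. Thus conjugation by $F$ twists both actions by $w_0=-1$.

Over $\mathbb C$, the map $m\mapsto i^{\deg m}m$ trivializes this twist monoidally. We get natural multiplicative isomorphisms $FB\cong BF$. For $B=\tilde B_x$, the isomorphism is $i^{\ell(x)-a}$ times a real one.

By [EW1, §6] and Kazhdan–Lusztig inversion, $F^{-j}$ is a sum of copies of $B_y(-j)$. The multiplicity is the coefficient of $v^j$ in the Kazhdan–Lusztig polynomial $h_{1,w_0y}$. The lowest power of $v$ in $h_{1,z}$ is at least $a(z)$. Equality holds exactly for Duflo involutions, and then the coefficient is $1$.

Put $a'=a(w_0\mathbf c)$. Since $w_0$ reverses the cell order, in our quotient we have $F^{-j}=0$ for $j<a'$, and $F^{-a'}=J(a-a')$.

After tensoring with objects $\tilde B_x$, the largest grading shift occurs only in the term $F^{-a'}$. Restriction to this top part is therefore invariant under homotopy. It gives natural multiplicative isomorphisms $J\otimes x\cong x\otimes J$ in $\mathcal C$. ∎

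The component of $J$ in each $\mathcal C_\Gamma$ is simple, because $w_0\Gamma$ contains exactly one Duflo involution.

**Proof of Theorem A outside the big cell.** Here $\mathcal C_\Gamma$ has rank $1$ or $2$ [M, §5], and rank $1$ is trivial. We use the classification in rank $2$ [O1].

If $f_E=(5\pm\sqrt5)/2$, then Proposition 2.1 shows that $\mathcal C_\Gamma$ is the unitary Fibonacci category. Its centre has twists $1,1,\eta^{\pm2}$ and $S$-matrix $\Delta\mathbf D_5$, in the notation of [M, §4].

If $f_E=2$, then $\mathcal C_\Gamma$ is pointed, with simple objects $1_\Gamma,x$ and associator $\pm1$. By the tables in [M, §5], these two involutions have lengths of opposite parity, so $\ell(x)-a$ is odd. Proposition 2.2 gives a purely imaginary half-braiding on a simple object. This is impossible for the trivial associator. The centre is therefore the double semion category, with twists $1,1,\pm i$ and $S$-matrix $\Delta\mathbf M_{S_2}$.

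In both cases these are the data of [M, §4.3]. ∎

## 3. The big cell

### Characters

The rotation subgroup of $W=W(H_4)$ is $(\mathrm{SL}_2(5)\times\mathrm{SL}_2(5))/\pm1$. Denote by $2,3,5,5'$ elements of $\mathrm{SL}_2(5)\subset \mathrm{SU}(2)$ with traces $0,1,\varphi,\varphi'$. The characters, named by their degrees, are:

| element | 1 | 3 | 3′ | 4 | 5 | 2 | 2′ | 4 | 6 |
|---|---|---|---|---|---|---|---|---|---|
| $2$ | 1 | −1 | −1 | 0 | 1 | 0 | 0 | 0 | 0 |
| $3$ | 1 | 0 | 0 | 1 | −1 | 1 | 1 | −1 | 0 |
| $5$ | 1 | φ | φ′ | −1 | 0 | φ | φ′ | 1 | −1 |
| $5'$ | 1 | φ′ | φ | −1 | 0 | φ′ | φ | 1 | −1 |

The last four are faithful. The family $\mathcal F$ of the big cell consists of 16 characters $[\chi,\psi]$, where $\chi\ne\psi$ have the same central character. The character $[\chi,\psi]$ vanishes off the rotations, and takes the value $\chi(x)\psi(y)+\psi(x)\chi(y)$ at $(x,y)$.

Put $z_E=E(w_0)/E(1)$. The special character is $[3',4]$. The values $f_E$ are as follows [AL]; Galois conjugate characters have conjugate values.

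| $E$ | [3′,4] | [1,3], [3′,5] | [2′,6] | [1,4] | [1,5], [3,3′], [2,2′] | [4,5] | [2,4] | [4,6] |
|---|---|---|---|---|---|---|---|---|
| $f_E$ | $120\varphi^6$ | $30\varphi^2$ | $30\varphi^4$ | 8 | 10 | 40 | 20 | 12 |

There are 16 regular classes: the nine classes $(1,x)$, and $(2,3)$, $(2,5)$, $(2,5')$, $(3,\pm5)$, $(3,\pm5')$. The nine functions $\chi\otimes\chi$ are linearly independent on the other nine classes of rotations. By orthogonality, $\mathcal F$ is linearly independent on the regular classes.

### Axioms

A *modular datum* on a finite set $I\ni0$ consists of a symmetric unitary matrix $S$ and a matrix $T=\operatorname{diag}(\theta_X)$ of finite order. We require $\theta_0=1$, $S_{0X}>0$, $(ST)^3=S^2$, and nonnegative integral Verlinde coefficients. The following facts are standard [Ga].

- $S^2$ is a permutation commuting with $T$. The numbers $S_{XY}/S_{0X}$ and $1/S_{0X}$ are algebraic integers.
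- For each Galois automorphism $\sigma$, there is a signed permutation $\Pi_\sigma$ with $\sigma(S)=\Pi_\sigma S=S\Pi_\sigma^{-1}$.
- If $S_{0J}=S_{00}$, then fusion with $J$ permutes $I$, and $S_{JX,Y}=e(Y)S_{XY}$ with $e(Y)=\theta_J\theta_Y/\theta_{JY}$.

An *$H_4$-datum* is a modular datum with $I\supset\mathcal F$ and $0=[3',4]$, satisfying:

- **(H1)** $\theta_E=1$ and $S_{0E}=1/f_E$ for $E\in\mathcal F$.
- **(H2)** $S$ fixes the left cell vectors $m_\Gamma$, extended by zero.
- **(H3)** $t_X(w):=\sum_{E\in\mathcal F}S_{XE}E(w)$ is an integer for regular $w$.
- **(H4)** Some $J\in I$ satisfies $S_{JE}=z_ES_{0E}$ for $E\in\mathcal F$.
- **(H5)** An involution $\Delta$ of $I$ fixes $\mathcal F$ pointwise and satisfies $\Delta S\Delta=\bar S$ and $\Delta T\Delta=\bar T$.

**Lemma 3.1.** Both $\mathcal Z_{\mathbf c}$ and Malle's datum, with $S=\Delta M$, are $H_4$-data.

*Proof.* Consider $\mathcal Z_{\mathbf c}$ first. By unitarity, the unit corresponds to the Frobenius–Perron character, which has the largest $f_E$. So $0=[3',4]$. Section 2 and (1) give (H1)–(H3), and complex conjugation gives (H5).

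For (H4), note that $a=a'=6$. So Lusztig's homomorphism sends $[F]$ to $\pm[J]$ plus lower powers of $v$. The central element $[F]$ acts on $E$ by $z_Ev^n$. Since $E$ vanishes on reflections, taking determinants gives $n=0$. Thus $J$ acts by $\pm z_E$, and the Frobenius–Perron character shows that the sign is $+$.

Now consider Malle's datum. It is a fusion datum satisfying (H2) and (H5), the eigenvalues on $\mathcal F$ are $1$, and
$$\operatorname{Deg}_X=\sum_ES_{XE}\operatorname{Fake}_E$$
by [L2] and [M, §§4.4, 5]. Lowest coefficients give (H1).

If $w$ is $\zeta$-regular, Springer's theorem gives $\operatorname{Fake}_E(\zeta)=E(w)$. Hence $t_X(w)=\operatorname{Deg}_X(\zeta)$. We use two known properties of the unipotent degrees of $H_4=G_{30}$, from [BMM].

- The principal $\zeta$-series property [BMM, §5.1.3] gives that $\operatorname{Deg}_X(\zeta)$ is zero or $\pm$ a character degree of $C_W(w)$. This proves (H3).
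- Ennola duality gives $J$ with $\operatorname{Deg}_J(q)=\pm\operatorname{Deg}_0(-q)$. The coefficient of $q^6$ shows that the sign is $+$. The fake degrees are linearly independent and satisfy $\operatorname{Fake}_E(-q)=z_E\operatorname{Fake}_E(q)$. This proves (H4). ∎

### Coordinates

Call $(S_{XE})_{E\in\mathcal F}$ the *row* of $X$. Put $t^\pm(x,y)=\frac12(t_X(x,y)\pm t_X(x,-y))$, and define functions of $X$ by
$$A=t^+(2,3),\quad B=t^+(2,5),\quad C=2t^+(3,5),\quad G=2t^+(5,5'),$$
$$P=t^+(2,2),\quad Q=t^+(3,3),\quad U=t^+(5,5).$$
Define $c,g,q,u$ in the same way from $t^-$. A prime means that $5$ is replaced by $5'$. Abbreviate
$$s=C+C',\quad\gamma=C-C',\quad\upsilon=U-U',\quad\delta=c-c',\quad k=c+c'-g.$$

The function $\nu=\chi/\chi(1)-\psi/\psi(1)$ vanishes at $\pm1$. Pairing $t_X$ with $\nu\otimes\nu$ recovers the row from its coordinates:
$$S_{X,[\chi,\psi]}=-\frac{\chi(1)\psi(1)}2\sum_{x,y\in\{2,3,5,5'\}}\frac{\nu(x)\nu(y)}{n_xn_y}\,t^\pm(x,y).\tag{2}$$
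Here $n_x=4,3,5,5$ respectively, and the sign is $z_{[\chi,\psi]}$. In particular, $D:=120S_{0X}>0$ is given by
$$D=-10A+10(B+B')+5s-G-5(P+Q)-9(U+U')+\sqrt5\,\big(4(B'-B)-2\gamma+4\upsilon\big).$$

**Theorem 3.2.** An $H_4$-datum has 74 elements. Their rows and twists are as in the following table, except that the two twists in line $X_1$ might be $\pm1$.

| line | $e$ | $\theta$ | $D$ | nonzero coordinates | count |
|---|---|---|---|---|---|
| $[3',4]^*$ | + | 1 | $\varphi^{-6}$ | $U=u=-1$ | 4 |
| $[1,3]^*$ | + | 1 | $4\varphi^{-2}$ | $C'=U'=u'=1,\ P=-2,\ c'=-1$ | 4 |
| $[1,4]$ | + | 1 | 15 | $G=g=-2,\ Q=q=1,\ U=U'=u=u'=-1$ | 2 |
| $[1,5]$ | + | 1 | 12 | $G=u=u'=1,\ P=2,\ Q=U=U'=g=q=-1$ | 2 |
| $[4,5]$ | + | 1 | 3 | $G=2,\ g=-2,\ Q=q=-1$ | 2 |
| $[2,2']$ | − | 1 | 12 | $G=g=Q=q=1,\ U=U'=u=u'=-1$ | 2 |
| $[2,4]^*$ | − | 1 | 6 | $B'=U'=u'=1,\ Q=q=-1$ | 4 |
| $[2',6]^*$ | − | 1 | $4\varphi^{-4}$ | $C=c=1,\ U=u=-1$ | 4 |
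| $[4,6]$ | − | 1 | 10 | $A=1,\ G=g=-2,\ U=U'=u=u'=-1$ | 2 |
| $X_1$ | + | $\pm i$ | 30 | $A=-1,\ B=B'=1$ | 2 |
| $X_2$ | + | $\omega^{\pm1}\eta^{\pm1}$ | $8\sqrt5$ | $C=-2,\ C'=2$ | 4 |
| $X_3$ | + | $\omega^{\pm1}$ | $4\sqrt5$ | $C=-1,\ C'=c=c'=1$ | 4 |
| $X_4^*$ | + | $\eta^{\pm1}$ | $4\varphi^{-2}$ | $C=c=g=1,\ G=-1$ | 8 |
| $X_5^*$ | + | $\eta^{\pm2}$ | $12\varphi$ | $C=U=u=1,\ G=U'=c=g=u'=-1$ | 8 |
| $X_6$ | − | $\omega^{\pm1}$ | 20 | $A=-1,\ C=C'=c=c'=1$ | 4 |
| $X_7^*$ | − | $\eta^{\pm1}$ | $12\varphi$ | $B'=1,\ C=G=c=g=-1$ | 8 |
| $X_8^*$ | − | $\eta^{\pm2}$ | $12\varphi$ | $B=U=u=1,\ C=G=U'=c=g=u'=-1$ | 8 |
| $X_9$ | − | 1 | 2 | $G=g=-2$ | 2 |

Each line stands for one object $X$ for each listed twist, together with $JX$. The object $JX$ has the lower-case coordinates negated, and twist $e\theta$. The objects in lines $X_1$ and $X_2$ are fixed by $J$. A starred line also includes its *conjugate*: interchange primed and unprimed coordinates, choose the overall sign so that $D>0$, and keep the same list of twists.

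## 4. Proof of Theorem 3.2

### Step 1. Symmetries and integrality

By (H3), all coordinates are rational, and conjugation of $\sqrt5$ acts on a row as it acts on $\mathcal F$. So Galois symmetry preserves the collection of rows under conjugation. As $S$ is symmetric, conjugate members of $\mathcal F$ have rows that differ by interchanging primes. The involution $\Delta$ preserves rows.

By (H2), the row of $X$ tells whether $X\in\mathcal F$. Both $J^2$ and $J\cdot\Delta J$ have the row of $0$, so both equal $0$. Thus $e=\pm1$, $e(E)=z_E$, and $J$ commutes with $\Delta$. Call $X$ *even* or *odd* according to $e(X)$. A *pair* is a $J$-orbit of size two.

Each coordinate $w$, as a function on $I$, is $Sr_w$ for an explicit vector $r_w\in\mathbb R^{\mathcal F}$ of character values. The left cell vectors [M, §5.2] span the same space as $r_P$, $r_{Q+q}$ and $r_{U+U'+u+u'}$. So each of these three coordinates $w$ equals $r_w$.

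If $r\in\mathbb R^{\mathcal F}$ is fixed by $S$, then $Jr=S(zr)$, so $\langle Jr,r\rangle=\langle zr,r\rangle$. This is zero for $r=m_\Gamma$ with $|\Gamma|=326$, and also for $r=r_{Q+q}$. Since $J$ preserves $D$ and $P$, it follows that $J$ interchanges
$$[1,3]\leftrightarrow[3',5],\qquad[1,3']\leftrightarrow[3,5],\qquad[1,5]\leftrightarrow[3,3'],$$
and moves the other ten characters out of $\mathcal F$. The first interchange gives $\theta_J=1$. Hence $\theta_{JX}=e(X)\theta_X$.

Now $P,Q,q,U+U',u+u'$ are known everywhere. They vanish on $N=I\setminus(\mathcal F\cup J\mathcal F)$.

By (H3), $A,B,B',C,C',c,c'$ are integers, with $C\equiv c$ and $C'\equiv c'\pmod2$. The integrality of $f_ES_{XE}$ for $E=[3,3'],[2,2'],[3,5]$ shows in turn that $G,g,U$ are integers. On $N$, formula (2) gives
$$t_X(1,3)=-6A-3(B+B')-\tfrac32(s+G+k).$$
Hence $g\equiv G\pmod 2$ on $N$.

We have $S_{X,JE}=e(X)S_{XE}$ for the three interchanges above. By (2), for even $X$ this gives
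$$B=B'=-A,\qquad G=-s-\tfrac12P-2Q,$$
$$D=-30A+6s-\tfrac92P-3Q-9(U+U')+2\sqrt5(2\upsilon-\gamma).\tag{3}$$
For odd $X$ it gives
$$B=-A-C'-Q-U',\qquad B'=-A-C-Q-U,$$
$$D=-30A-5s-G-25Q-19(U+U')-6\sqrt5\gamma.\tag{4}$$

Finally, unitarity and $STS=T^{-1}ST^{-1}$ give, for coordinates $w_1,w_2$,
$$\sum_{e(X)=\pm1}w_1w_2=\tfrac12\langle r_{w_1}\pm Jr_{w_1},r_{w_2}\rangle,\qquad
\sum_X\theta\, w_1w_2=\sum_{E\in\mathcal F}w_1(E)\,r_{w_2}(E).\tag{5}$$
In the second sum, the odd objects cancel in pairs if $w_1,w_2$ are both upper-case or both lower-case. Otherwise the even objects cancel.

Every numerical sum in Steps 2–5 comes from (5), after subtracting the contributions of rows already known.

### Step 2. The rows of $\mathcal F$

The rows of $[3',4]$ and $[3,4]$ are given by (H1).

For the other even characters, (3) determines $s-5A$. The sum of $s^2$ over even objects is $20$, so $|s|\le3$ on a pair. This forces $A=0$ and the listed value of $s$. Self-conjugate characters have $\gamma=\upsilon=0$.

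For $[1,3]$, equation (3) gives $\gamma=2\upsilon+1$ with $\upsilon$ odd. Call this value $\gamma_0$. Over the even objects of $N$,
$$\textstyle\sum\gamma^2=100-4\gamma_0^2,\qquad\sum\theta\gamma^2=8\sqrt5\gamma_0-4\gamma_0^2.$$
The triangle inequality, applied to the second sum and its Galois conjugate, gives $|\gamma_0|<3$. So $\gamma_0=\upsilon=-1$.

For an odd character, (4) determines $\gamma$ and $30A+5s+G$. Since $s\equiv\gamma\pmod 2$, it determines $G$ modulo $10$. Over odd pairs, $\sum G^2=17$ and $\sum s^2=18$. These bounds force the listed values of $G$, $s$ and $A$.

It remains to find the odd integers $\upsilon([2,4])$ and $\upsilon([2',6])$. By (2) and the symmetry of $S$, the row of $[1,3]$ has $c+c'=-1$ and $\delta=-\upsilon([2,4])$. Its coordinate $c$ is even, so $\delta\equiv1\pmod4$. The sum of $\delta^2$ over even pairs is $10$, and $[1,3']$ contributes equally. So $\delta=1$.

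Next put $b=B-B'$, which equals $\gamma+\upsilon$ on odd objects. Over odd pairs, $\sum b^2=10$ and $\sum b\gamma=0$. The characters $[2,4]$ and $[2',4]$ contribute $2$ to the first sum. If the even integer $b([2',6])$ were nonzero, then $[2',6]$ and $[2,6]$ would exhaust that sum, and $\sum b\gamma$ would be $\pm4$. So $b([2',6])=0$.

All upper-case coordinates on $\mathcal F$ are now known. The symmetry of $S$ gives the lower-case coordinates of the even characters.

### Step 3. The even objects of $N$

Here $G=-s$ and $D=-30A+6s+2\sqrt5(4U-\gamma)$. The number $D$ divides $120$ and every $120S_{XE}$. Taking $E=[1,4],[3,3'],[2,2'],[3,5]$ shows that
$$D\ \text{ divides }\ 30A,\quad12s,\quad12g,\quad12\sqrt5\,U.\tag{6}$$
The sums over these objects are
$$\textstyle\sum A^2=2,\quad\sum s^2=\sum g^2=\sum\delta^2=\sum k^2=16,\quad\sum\gamma^2=96,$$
$$\textstyle\sum U^2=\sum\gamma U=\sum u^2=-\sum\delta u=8,\quad\sum s\gamma=\sum sU=0,$$
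$$\textstyle\sum\theta A^2=0,\quad\sum\theta s^2=-4,\quad\sum\theta U^2=-4\varphi,\quad\sum\theta\gamma^2=-4-8\sqrt5.$$

*Observation.* If a weighted average of roots of unity, with positive rational weights, equals $\cos(2\pi j/5)$ with $j\in\{1,2\}$, then all the roots are $\eta^{\pm j}$.

Indeed, in the normalized trace of a root of unity to $\mathbb Q(\sqrt5)$, the coefficient of $\sqrt5$ has absolute value at most $1/4$. Equality holds only for orders $5$ and $10$. So the roots lie in $\{\eta^{\pm j},-\eta^{\pm2j}\}$, and comparing real parts finishes the argument.

In particular, $U\ne0$ implies $\theta=\eta^{\pm2}$.

**(a) Fixed objects.** We have $|g|\le2$ and $g\equiv s\pmod2$. If $s=0$, then $\sqrt5$ divides $D$, so $g=0$ by (6). Thus $|g|\le|s|$ always, and the sums force $|g|=|s|$. A $J$-fixed object has zero lower-case coordinates, so it has $s=0$ and $4\mid\gamma$.

**(b) Objects with $A\ne0$.** There are two, and their twists are opposite. They are therefore $J$-fixed, with twists $\pm1$ or $\pm i$, and $s=U=0$. Now $D=-30A-2\sqrt5\gamma$ divides $30$, and $\gamma\in\{0,\pm4,\pm8\}$. Taking norms gives $\gamma=0$. This is line $X_1$.

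**(c) Objects with $U\ne0$.** Suppose one is $J$-fixed. Then (6) makes $U$ even. So the support of $U$ is one $\Delta$-orbit, and $16$ divides $\sum\gamma U$, which is false.

The support therefore consists of two $\langle J,\Delta\rangle$-orbits of size four, with $U=\pm1$. The two values of $sU$ sum to $0$, and those of $\gamma U$ sum to $2$.

If $s=0$, then (6) gives $\gamma\equiv2\pmod4$ on both orbits, which is impossible. So conjugation interchanges the two orbits. Hence $\gamma U=1$ and $s=\pm1$, and $D>0$ gives $U=1$. These are the upper-case coordinates of line $X_5$.

**(d) Other objects with $s\ne0$.** For these, $\sum s^2=8$ and $\sum\theta s^2=8\cos(2\pi/5)$. So they form two orbits of size four, with twists $\eta^{\pm1}$ and $s=\pm1$. On the two orbits $s\gamma=n$ and $-n$, with $n$ odd.

The objects still remaining have
$$\textstyle\sum\gamma^2=88-8n^2,\qquad\sum\theta\gamma^2=-8\sqrt5-4\varphi^{-1}(n^2-1).$$
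Hence $n^2=1$, which gives line $X_4$.

The sixteen objects in (c) and (d) have odd $\delta$. So $\delta=\pm1$ on them, and $\delta=0$ on all the others.

**(e) The remaining objects.** They have $D=4\sqrt5C'$, so $C'\in\{1,2,3\}$. Also $\sum C'^2=20$ and $\sum\theta C'^2=-2\sqrt5$.

The coordinate $k$ is even on all even objects of $N$, so at most two pairs have $k\ne0$. On the remaining objects $k=2c$, so at most two pairs have $C'$ odd. The possible lists of values of $C'$ are therefore
$$(2,2,2,2,2),\qquad(1,1,3,3),\qquad(1,1,1,1,2,2,2,2).$$
The first would make $\sqrt5/2$ an algebraic integer. The second would give $|\sum\theta C'^2|\ge16$. So the third holds, and $k=0$ off its two pairs with $C'=1$. This gives the listed $c,c',g$ in lines $X_1$–$X_5$.

Let $\alpha,\beta$ be the twists of these two pairs, and $\zeta_1,\dots,\zeta_4$ the other four twists. Then $\alpha+\beta+2\sum\zeta_j=-\sqrt5$. Since $12S_{X,[4,6]}=k-q-u-u'$, equation (5) gives
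$$144\,S_{[4,6],[4,6]}=56+8(\alpha+\beta).$$
So $(1+\alpha+\beta)/3$ is an algebraic integer. By Kronecker's theorem, either it is zero or $\alpha=\beta=1$. The latter would again make $\sqrt5/2$ integral. Hence $\{\alpha,\beta\}=\{\omega^{\pm1}\}$ and
$$\zeta_1+\dots+\zeta_4+\eta+\eta^{-1}=0.$$

A vanishing sum of six roots of unity consists of three antipodal pairs, or two equilateral triangles, or a rotation of $\{\eta,\eta^2,\eta^3,\eta^4,-\omega,-\omega^2\}$ [CJ]. The $\zeta_j$ are stable under inversion, so they form one of
$$\{\omega^{\pm1}\eta^{\pm1}\},\qquad\{-\eta^{\pm1},\pm1\},\qquad\{-\eta^{\pm1},\pm i\},\qquad\{\eta^{\pm2},-\omega^{\pm1}\}.\tag{7}$$
In each case they are distinct, so the four objects are $J$-fixed.

### Step 4. The odd objects of $N$

The matrix $S$ maps the $J$-antisymmetric functions on even objects isomorphically onto the $J$-symmetric functions on odd objects.

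Objects in even pairs are determined by row and twist, so $S^2$ fixes them. The isomorphism is therefore real and commutes with $\Delta$. The first space has dimension $17$, and $\Delta$ has trace $7$ on it. Hence $N$ contains eleven odd pairs: one $\Delta$-stable pair $Y$, and five $\Delta$-orbits of two pairs each.

Put $C_1=C+A$, $C_1'=C'+A$ and $H=G-C_1-C_1'$. Then
$$D=-20A-H-12\varphi C_1+12\varphi^{-1}C_1'.$$
Over the eleven pairs, $A,C_1,C_1',H$ are mutually orthogonal, with squared norms $2,4,4,4$. Their inner products with $U$ are $0,-2,2,0$, and $\sum U^2=4$.

By parity, these five coordinates are all even at $Y$, and so $A(Y)=0$. If $C_1(Y)\ne0$, then $C_1$ is supported at $Y$, and $4$ divides $\sum C_1U$, which is false. The same applies to $C_1'$. So $H(Y)=-2$, $H$ vanishes elsewhere, and $U(Y)=0$.

Since $D\ne0$, each of the five orbits has one of $A,C_1,C_1'$ nonzero. Their total squared norm is $10$, so each orbit has exactly one such entry, equal to $\pm1$. Positivity of $D$ fixes the signs, and the inner products fix $U$. We obtain the upper-case coordinates of lines $X_6$–$X_9$.

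Exactly seven odd pairs of $I$ have $C$ odd, and $\sum c^2=7$ over odd pairs. So $|c|=|C|$ on all odd objects. Likewise $|c'|=|C'|$.

### Step 5. The remaining coordinates

By the symmetries, $\delta u$ takes a constant value $x$ on line $X_5$ and a constant value $y$ on line $X_4$. The sums in Step 3 give $x+y=-1$ and $x^2+y^2\le1$.

An object of line $X_5$ with $(c,c',g)=(1,0,1)$ has $120S_{X,[2,6]}=-12(\varphi+\sqrt5u)$. This is divisible by $D=12\varphi$, so $x\in\mathbb Z$. Thus $\{x,y\}=\{0,-1\}$, and $u=0$ on the other even objects of $N$.

The second identity of (5), for $w_1=c$ and $w_2=u$, reads
$$-2+4x\cos(4\pi/5)+4y\cos(2\pi/5)=\pm2\varphi^{-1}.$$
So $x=-1$. Now all even rows are known, as are the twists of those with a nonzero lower-case coordinate. Equation (5) then gives the lower-case coordinates of the odd characters in $\mathcal F$, as listed.

Over the odd pairs of $N$ we now have $\sum cc'=2$, $\sum g(c+c')=8$ and $\sum g^2=12$. On line $X_6$ this gives $c=c'$, and $D\mid12g$ gives $g=0$. On the eight pairs of lines $X_7$ and $X_8$, the coordinate $g$ is odd, so $g=c+c'$. Finally $g=\pm2$ on $Y$.

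Each of these pairs therefore has a unique member with $(c,c',g)=(C,C',G)$. Apply the second identity of (5) to
$$Ac,\quad Hg,\quad Uc,\quad Uc',\quad C_1c,\quad C_1'c'.$$
This determines $\operatorname{Re}\theta$ on these members, one orbit at a time, and gives the listed twists.

The sums $\sum\theta Au$ and $\sum\theta Hu$ give $u=0$ on lines $X_6$ and $X_9$. The sums $\sum cu$ and $\sum\theta C_1u$ give two independent equations for $u$ on lines $X_7$ and $X_8$, with the listed solution.

### Step 6. The twists in line $X_2$

Put $T_\sigma=\Pi_\sigma^{-1}\sigma(T)\Pi_\sigma$, a diagonal matrix. Applying $\sigma$ to $STS=T^{-1}ST^{-1}$ gives
$$S\,T_\sigma\,S=\sigma(T)^{-1}\sigma(S)\,\sigma(T)^{-1}.\tag{8}$$
Define roots of unity $\lambda_X=(T_\sigma)_{XX}/\theta_X$ and $\mu_X=\theta_X/\sigma(\theta_X)$. Put $w^\sigma=\sigma(S)r_w$; this is $w$ with primes interchanged if $\sigma$ moves $\sqrt5$, and $w$ otherwise.

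Apply (8) to $r_{w_1}$, and take Hermitian products with $STSr_{w_2}$ and $STSJr_{w_2}$. We get
$$\sum_{e=\pm1}\lambda\, w_1w_2=
\begin{cases}\sum_{e=\pm1}\mu\, w_1^\sigma w_2&\text{for upper-case }w_1,w_2,\\[2pt] \sum_{e=\mp1}\mu\, w_1^\sigma w_2&\text{for lower-case }w_1,w_2.\end{cases}\tag{9}$$

Choose $\sigma$ fixing $i$ and $\omega$, with $\sigma(\eta)=\eta^2$. Take the even sum on the left of (9).

- With $w_1=w_2=k$ we get $\sum\lambda k^2=\sum k^2$. So $\lambda=1$ on line $X_3$.
- With $w_1=w_2=\delta$ we get $\sum\lambda\delta^2=0$.
- On even objects outside lines $X_2$ and $X_3$ we have $\gamma^2=\delta^2$. So $w_1=w_2=\gamma$ gives $\sum_{X_2}(\lambda+\mu)=-2$.

In the second and third cases of (7), this gives $\sum_{X_2}\lambda=-4-\varphi^{-1}$. In the fourth it gives the Galois conjugate $-4+\varphi$. Neither is a sum of four roots of unity. So the first case holds, and Theorem 3.2 is proved. ∎

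## 5. Proof of Theorem A for the big cell

### The twists in line $X_1$

For $\mathcal Z_{\mathbf c}$, take $\mathcal C_\Gamma$ of rank $14$. Its global dimension is $120\varphi^6$. The formula of Ng and Schauenburg [NS] for the second indicators $\nu_2(x)\in\{0,\pm1\}$ is
$$\nu_2(x)=\sum_X\theta_X^2S_{0X}[X:x].$$
With the table, it gives
$$\sum_x\nu_2(x)\dim x=\frac{\varphi^6}{120}\sum_X\theta_X^2D_X^2=\varphi^6(13+4\sqrt5\pm15),$$
where the sign is $+$ if the twists in line $X_1$ are real. That value exceeds $600$. By Cauchy–Schwarz, the left side is at most $\sqrt{14\cdot120\varphi^6}<174$. So the twists are $\pm i$.

As an independent check, the minus sign gives $62+28\sqrt5$. This is exactly the sum of the dimensions of the twelve self-dual basis elements in Alvis's tables [Al, §4].

For Malle's datum, Marberg's indicator is $-1$ on the two objects with $D=2$. It is $1$ on all other objects with real eigenvalue, and $0$ on the rest. It satisfies $\sum\epsilon D=240$, because the special character has multiplicity $2$ in the involution module [M, Theorem 1.2, Proposition 1.3, §3.3]. Real twists in line $X_1$ would give $300$. So here too they are $\pm i$.

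Thus the two data have the same rows and twists. An object is determined by its row and twist, so we may identify the index sets. For the same reason, both $S$-matrices square to $1$ and are real. It remains to show that they are equal.

### The Galois permutations agree

The rows determine $\Pi_\sigma$ up to permuting objects with equal rows. In particular they determine it on objects with real twist.

The right side of (9) is the same for both data. Use the even sums for
$$cc',\ cu,\ c'u,\ c^2,\ c'^2,\ A^2,\ C^2,$$
and the odd sums for
$$A^2,\ CU,\ C'U,\ C^2,\ C'^2.$$
Since $\lambda$ is $J$-invariant, these determine in turn the sum of $\lambda$ over each set of objects with a given row.

For a set $\{X,\Delta X\}$, the two possible bijections give the sums $2\operatorname{Re}(\zeta\bar\theta_X)$ and $2\operatorname{Re}(\bar\zeta\bar\theta_X)$, with $\zeta$ and $\theta_X$ both non-real. These are different.

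For line $X_2$ it suffices to treat those $\sigma$ that square the 15th roots of unity. Indeed, together with complex conjugation, which acts trivially, they generate the Galois group. Eight permutations of line $X_2$ commute with $\Delta$. With angles in degrees, the corresponding values of $\frac12\sum\lambda$ are
$$\cos(48\pm96)+\cos(168\pm24),\qquad\cos(48\pm24)+\cos(168\pm96).$$
These eight numbers are distinct. So $\Pi_\sigma$ is the same for both data.

### The matrices agree

For the category, Galois symmetry of twists [DLN, Theorem II] gives $T_\sigma=\sigma^{-1}(T)$. The same therefore holds for Malle's datum.

The two $S$-matrices agree on vectors supported on $\mathcal F\cup J\mathcal F$. By (8) and $S^2=1$, they also agree on the restrictions of $\theta^nw$ to the even objects and to the odd objects. Here $w$ is any coordinate, and $n$ is zero or prime to $60$.

We count the dimensions these functions span on the 48 objects of $N$. All counts but the last are Vandermonde determinants.

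- **Odd objects (dimension 22).** The coordinates $G+g$, $\gamma+\delta$ and $C+c$ give $5+4+2$ dimensions, supported on the listed member of each pair. The corresponding differences give $11$ more.
- **Even objects, $J$-antisymmetric (dimension 10).** The coordinates $k,g,\delta$ give $2+4+4$.
- **Even objects, $J$-symmetric (dimension 16).** The coordinates $A,U,s$ give $2+2+4$, and $\gamma-U$ gives $7$ more.

For the last count, the twists on the support of $\gamma-U$ are the eight numbers $\omega^j\eta^l\ne1$ with $j,l\in\{0,\pm1\}$. The powers prime to $60$ span the six-dimensional space of functions whose sum over $j$ vanishes for $l=\pm1$. The constant function adds one dimension.

The total is $47$, so the two matrices agree on a hyperplane. Their determinants are $\pm1$, and $(ST)^3=1$ shows that both equal $(\det T)^{-3}$. A unitary matrix of determinant $1$ that fixes a hyperplane pointwise is the identity. Hence the two $S$-matrices are equal. ∎

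## 6. Proof of Theorem B

An object with non-real twist has $\epsilon=0$. The objects with real twist are fixed by complex conjugation, by §2 and Theorem 3.2.

If $X$ is quaternionic, then every $[X:x]$ is even, and hence so is every $t_X(w)$. Each $E$ other than $[4,6]$ has multiplicity one in some left cell, and $t_{[4,6]}(2,3)=1$. So every $X_E$ is real, and so is $J$. This settles all objects except the pair in line $X_9$, whose two members have a common indicator $\epsilon_9=\pm1$.

Work in the real form of $\mathcal C_\Gamma$, which is unitary by Proposition 2.1. For $f\colon y\otimes x\to x\otimes y'$, let $f^\sharp\colon\bar y\otimes x\to x\otimes\bar y'$ be the mate of its adjoint.

The endomorphism algebra of the central object induced from $x$ is the tube algebra $\bigoplus_y\operatorname{Hom}(y\otimes x,x\otimes y)$, and $\sharp$ is its positive involution. A positive involution has trace $n$, $0$ and $-2n$ on $M_n(\mathbb R)$, $M_n(\mathbb C)$ and $M_n(\mathbb H)$ respectively. So the trace of $\sharp$ is $\sum_X\epsilon(X)[X:x]$.

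For each self-dual simple $y$, fix a real unitary isomorphism $\bar y\cong y$. For two such objects, let $L_x(y,y')$ be the trace of $\sharp$ on $\operatorname{Hom}(y\otimes x,x\otimes y')$. This is additive in $x$. Composition gives an isomorphism
$$\operatorname{Hom}(yxx',xx'y'')\cong\bigoplus_{y'}\operatorname{Hom}(yx,xy')\otimes\operatorname{Hom}(y'x',x'y''),$$
which is compatible with $\sharp$. Summands with $y'$ not self-dual contribute nothing to the trace.

Thus $x\mapsto L_x$ is a representation of $K(\mathcal C_\Gamma)$, with character $\sum_X\epsilon(X)[X:x]$. By (1), the multiplicity of the Frobenius–Perron character in this representation is
$$\sum_X\epsilon(X)S_{0X}=\frac{244+4\epsilon_9}{120}.$$
This is an integer, so $\epsilon_9=-1$. The two objects in question have $S_{0X}=1/60$. They are exactly the two singled out in [M, Proposition 1.3]. ∎
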